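\documentclass[12pt]{amsart}

\usepackage[french,english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\ovl}{\overline}
\newcommand{\wdh}{\widehat}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Pell's equation and the Artin function]{Pell's equation and the
Artin function\\
\vspace{0.8cm}
\'Equation de Pell et fonction de Artin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\selectlanguage{english}
\begin{abstract}
G. Rond showed that the Artin function of $X^2-ZY^2$, over a ring of
power series in at least two variables and in characteristic other than
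2, grows at least quadratically. We prove this in a few lines, from one
polynomial identity and the fact that a square has even valuation. The
lower bound obtained is $i^2-1$, in place of $i^2/4-5$.
\end{abstract}
\selectlanguage{french}
\begin{abstract}
G. Rond a montr\'e que la fonction de Artin de $X^2-ZY^2$, sur un anneau
de s\'eries en au moins deux variables et en caract\'eristique autre que
2, cro\^it au moins quadratiquement. Nous le d\'emontrons en quelques
lignes, \`a partir d'une identit\'e polynomiale et du fait qu'un carr\'e
est de valuation paire. Le minorant obtenu est $i^2-1$, au lieu de
$i^2/4-5$.
\end{abstract}
\selectlanguage{english}

\section{Introduction}

Let $\Bbbk$ be a field, let $\OO_N=\Bbbk[[T_1,\dots,T_N]]$, and let $\m$
be the maximal ideal of $\OO_N$. The function studied in this note comes
from the strong approximation theorem, which goes back to M. Artin
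(1969):

\begin{theorem}[\cite{Ar}]\label{artin}
Let $f_1,\dots,f_r\in\Bbbk[T_1,\dots,T_N,X_1,\dots,X_n]$ and $i\in\N$.
There is an integer $b\geq0$ such that every $x\in\OO_N^n$ with
$f_1(x),\dots,f_r(x)\in\m^{b+1}$ is congruent modulo $\m^{i+1}$ to a
common zero of the $f_l$ in $\OO_N^n$.
\end{theorem}

The least such $b$ is written $\beta(i)$, and $\beta$ is the \emph{Artin
function} of the system. When $N=1$ it has an affine upper bound, by a
theorem of M. J. Greenberg \cite{Gr}. M. Spivakovsky \cite{Sp}
conjectured that such a bound exists for every $N$. G. Rond disproved
this by finding quadratic lower bounds for two polynomials (see also the
survey \cite{Ro3}):
\begin{itemize}
\item[--] $X^2-ZY^2$, for $N\geq2$ and
$\operatorname{char}\Bbbk\neq2$, with the bound $i^2/4-5$
(\cite{Ro1}, Th\'eor\`eme 1.2);
\item[--] $X_1X_2-X_3X_4$, for $N\geq3$, with the bound $i^2-1$
(\cite{Ro2}, Th\'eor\`eme 5.1).
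\end{itemize}

Our purpose is a simpler proof of the first result. The hypotheses are
the same and the bound is better:

\begin{theorem}\label{main}
Assume that $N\geq2$ and $\operatorname{char}\Bbbk\neq2$. Then the Artin
function $\beta$ of
$$P=X^2-ZY^2\in\OO_N[X,Y,Z]$$
satisfies $\beta(i)\geq i^2-1$ for all $i\in\N$.
\end{theorem}

The proof of \cite{Ro1}, which is the only earlier one we know of, comes
from diophantine approximation. One expands $\sqrt{T_1^2+T_2^p}$ as a
binomial series in the completion of the fraction field of $\OO_N$,
truncates, clears denominators and estimates the remainder. To keep the
resulting approximate zeros away from the true ones, one uses that an
element of $\OO_N$ which is a square in the fraction field is a square in
$\OO_N$, together with the distance from $T_1^2+T_2^p$ to the set of
squares.

We owe to \cite{Ro1} the general plan and, up to a sign, the value given
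to $Z$. Both steps are then carried out differently. In Section
\ref{pell} we solve an equation of Pell type exactly, in polynomials, so
that there is no completion, no series and no remainder. In Section
\ref{proof} a comparison of parities replaces both facts about squares.
These two sections form the whole proof, and they quote no result.
Section \ref{appl} is a by-product: it recovers the diophantine example
from which \cite{Ro1} starts.

The tool of Section \ref{pell} is classical. It is Brahmagupta's rule for
composing solutions of Pell's equation, and the polynomials it produces
are known as R\'edei polynomials (see \cite{BCM}). The idea of reaching
a quadratic order by raising a relation to a power is already in
\cite{Ro2}, which uses $T_1^iT_2^i\equiv T_3^{i^2}$ modulo
$T_1T_2-T_3^i$.

\medskip
From now on $N\geq2$ and $\operatorname{char}\Bbbk\neq2$. Given an odd
integer $p\geq1$, we write:
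\begin{itemize}
\item $z=T_1^2-T_2^p$;
\item $\nu(f)$ for the least weight of a monomial occurring in
$f\in\OO_N$, where $T_1$ has weight $p$ and the other variables have
weight $1$, and $\nu(0)=\infty$. We have $\nu(fg)=\nu(f)+\nu(g)$, because
the parts of least weight of two nonzero series are nonzero polynomials,
whose product is nonzero.
\end{itemize}

\section{Pell's equation and approximate zeros}\label{pell}

\begin{lemma}\label{lem}
For every $n\in\N$ there are $x_n,y_n\in\Bbbk[T_1,T_2]$ such that
$$x_n^2-zy_n^2=T_2^{p(n+1)}\qquad\text{and}\qquad
y_n\equiv(2T_1)^n \pmod{T_2}.$$
\end{lemma}

\begin{proof}
Let $(x_n,y_n)$ be the result of applying $n$ times to $(T_1,1)$ the
linear map
$$(x,y)\longmapsto(T_1x+zy,\;x+T_1y).$$
Since $T_1^2-z=T_2^p$, the first formula follows by induction from the
identity
$$(T_1x+zy)^2-z(x+T_1y)^2=(T_1^2-z)(x^2-zy^2).$$
Modulo $T_2$ we have $z\equiv T_1^2$, so the map multiplies the vector
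$(T_1,1)$ by $2T_1$. This gives the second formula.
\end{proof}

\begin{remark}\label{mult}
The map above is multiplication of $x+\xi y$ by $T_1+\xi$, where $\xi$ is
any square root of $z$. Thus $x_n\pm\xi y_n=(T_1\pm\xi)^{n+1}$. This
explains the lemma, but is used only in Section \ref{appl}.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof}

We may assume $i\geq1$. Let $p$ be the largest odd integer with
$p\leq i$. Suppose that a zero $(\ovl x,\ovl y,\ovl z)\in\OO_N^3$ of $P$
is congruent to $(x_i,y_i,z)$ modulo $\m^{i+1}$.

By Lemma \ref{lem}, the coefficient of $T_1^i$ in $\ovl y$ is $2^i$, so
$\ovl y\neq0$. Next, $\ovl z=-T_2^p+T_1^2+h$ with $h\in\m^{i+1}$. As
$\nu(T_1^2)=2p>p$ and $\nu(h)\geq i+1>p$, we get $\nu(\ovl z)=p$. The
equation $\ovl x^2=\ovl z\,\ovl y^2$ now gives
$$2\nu(\ovl x)=p+2\nu(\ovl y)<\infty,$$
which is impossible since $p$ is odd.

There is thus no such zero. By the definition of $\beta$, the element
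$P(x_i,y_i,z)=T_2^{p(i+1)}$ does not lie in $\m^{\beta(i)+1}$. Hence
$$\beta(i)\geq p(i+1)\geq(i-1)(i+1)=i^2-1.\qquad\Box$$

\section{Application: failure of Liouville's theorem for $N\geq2$}
\label{appl}

Let $\K_N$ be the fraction field of $\OO_N$, let $\ord$ be the $\m$-adic
valuation, and let $\wdh\K_N$ be the completion of $\K_N$ for
$|f|=e^{-\ord(f)}$. An analogue of Liouville's theorem would bound the
exponent of approximation of an algebraic element of $\wdh\K_N$ in terms
of its degree. Rond \cite{Ro1} showed that this fails already in degree
2: his truncated series reach the exponent $p/2-1$. The fractions
$x_n/y_n$ reach twice that exponent.

\begin{proposition}
Let $p\geq3$ be odd. Then $z$ has a square root
$\xi\in\wdh\K_N\setminus\K_N$ such that, for all $n\in\N$,
$$|y_n|=e^{-n}\qquad\text{and}\qquad
\left|\xi-\frac{x_n}{y_n}\right|=e^{1-p}\,|y_n|^{p-2}.$$
In particular, if $K>0$ and $|\xi-u/v|\geq K|v|^c$ for all $u,v\in\OO_N$
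with $v\neq0$, then $c\geq p-2$.
\end{proposition}

\begin{proof}
We have $z/T_1^2=1-T_2^p/T_1^2$ and $\ord(T_2^p/T_1^2)>0$. By Hensel's
lemma, $z$ has a square root $\xi\in\wdh\K_N$ with $\ord(\xi-T_1)>1$. It
is not in $\K_N$, because $\nu(z)=p$ is odd. Both $\xi$ and $T_1+\xi$
have order $1$, and $(T_1+\xi)(T_1-\xi)=T_2^p$, so $T_1-\xi$ has order
$p-1\geq2$. By Remark \ref{mult},
$$2\xi y_n=(T_1+\xi)^{n+1}-(T_1-\xi)^{n+1}\qquad\text{and}\qquad
x_n-\xi y_n=(T_1-\xi)^{n+1}.$$
The first equality gives $\ord(y_n)=n$. The second then gives
$$\ord\left(\xi-\frac{x_n}{y_n}\right)=(p-1)(n+1)-n=(p-2)n+p-1.$$
The last assertion follows by letting $n$ tend to infinity.
\end{proof}

\begin{thebibliography}{BCM}

\bibitem[Ar]{Ar} M. Artin, Algebraic approximation of structures over
complete local rings, \textit{Publ. Math. IH\'ES}, \textbf{36} (1969),
23--58.

\bibitem[BCM]{BCM} S. Barbero, U. Cerruti, N. Murru, Solving the Pell
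equation via R\'edei rational functions, \textit{Fibonacci Quart.},
\textbf{48} (2010), 348--357.

\bibitem[Gr]{Gr} M. J. Greenberg, Rational points in Henselian discrete
valuation rings, \textit{Publ. Math. IH\'ES}, \textbf{31} (1966), 59--64.

\bibitem[Ro1]{Ro1} G. Rond, Sur la lin\'earit\'e de la fonction de Artin,
\textit{Ann. Sci. \'Ecole Norm. Sup.} (4), \textbf{38} (2005), 979--988;
arXiv:math/0412284.

\bibitem[Ro2]{Ro2} G. Rond, Lemme d'Artin--Rees, th\'eor\`eme d'Izumi et
fonction de Artin, \textit{J. Algebra}, \textbf{299} (2006), 245--275;
arXiv:math/0502045.

\bibitem[Ro3]{Ro3} G. Rond, Artin approximation, \textit{J. Singul.},
\textbf{17} (2018), 108--192; arXiv:1506.04717.

\bibitem[Sp]{Sp} M. Spivakovsky, Valuations, the linear Artin
approximation theorem and convergence of formal functions,
\textit{Proceedings of the II SBWAG}, Santiago de Compostela,
\textbf{54} (1990), 237--254.

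\end{thebibliography}

\end{document}
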